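\documentclass[journal,12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\expec}{\mathbb{E}}
\DeclareMathOperator{\var}{var}
\newcommand{\vc}[1]{\underline{#1}}
\newcommand{\mx}[1]{\mathbf{#1}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Pilot Contamination in Multi-Cell TDD Systems:\\ A Proof by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the downlink of a multi-cell time division duplex (TDD) system in which the cells share an uplink pilot. Jose, Ashikhmin, Marzetta and Vishwanath found an exact achievable rate for this system, and showed that it saturates as the number of base station antennas grows. This paper gives a simpler proof of their theorem. A channel and the normalized received pilot can be exchanged without changing their joint distribution. After the exchange, every signal and interference term can be read from the training equation, with no analysis of estimation errors. The limit then follows from a one-line variance bound. The paper also includes a short derivation of the same authors' multi-cell MMSE-based precoder, adapted from a known single-cell argument.
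\end{abstract}

\section{Introduction}
\label{sec:intro}

A TDD base station learns its downlink channels by listening to uplink pilots. Since the coherence time limits the supply of orthogonal pilots, they have to be reused across cells. The base station then hears a mixture of channels, and its beam is steered partly toward users that it does not serve. This effect is known as \emph{pilot contamination}.

Jose, Ashikhmin, Marzetta and Vishwanath \cite{JAMV} quantified the effect. Their main theorem \cite[Theorem~3]{JAMV} treats $L$ cells with one user each and a common pilot. It gives an achievable rate in closed form for every number $M$ of base station antennas, together with its limit as $M\to\infty$. Our purpose is to show that this theorem comes from a symmetry.

The idea can be seen with two cells and no training noise. Suppose that two users reach a base station through independent $\CN(\vc{0},\mx{I}_M)$ row vectors $\vc{h}_1$ and $\vc{h}_2$. The base station observes $\vc{u}=(\vc{h}_1+\vc{h}_2)/\sqrt{2}$ and transmits along $\vc{u}^{\dagger}/\|\vc{u}\|$. The gain $\vc{h}_2\vc{u}^{\dagger}/\|\vc{u}\|$ at the second user is awkward because the mixture appears in the denominator. However, $(\vc{h}_2,\vc{u})$ and $(\vc{u},\vc{h}_2)$ have the same distribution. The gain is therefore distributed as
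\[
\frac{\vc{u}\,\vc{h}_2^{\dagger}}{\|\vc{h}_2\|}
=\frac{1}{\sqrt{2}}\left(\|\vc{h}_2\|+\frac{\vc{h}_1\vc{h}_2^{\dagger}}{\|\vc{h}_2\|}\right).
\]
The first term in parentheses is of order $\sqrt{M}$, and the second is $\CN(0,1)$. The same holds at the first user, so signal and interference grow together. Noise, unequal gains and additional cells change only the two coefficients.

\subsection{Related Work}
\label{sec:relwork}

The proof in \cite{JAMV} rests on minimum mean-square error (MMSE) estimation theory. It uses the matrix inversion lemma to compute the estimates of all $L$ channels at a base station, and observes that they are parallel. It then splits each channel into an estimate and an error, invokes the independence and the covariances of these two parts, and collects the resulting moments in two lemmas. The limit is obtained from the duplication formula for the Gamma function and Stirling's formula.

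Some later calculations are shorter, but they prove different statements. The analysis in \cite{Marzetta10} concerns infinitely many antennas. The closed forms in \cite{MLYN16,NAYLM17} use beams whose power is fixed only on average, which removes the random denominator. The closest later result that we know is the exact rate of Polegre \emph{et al.} for normalized conjugate beamforming in cell-free networks, reproduced in \cite[Section~III-B]{INL21}. The treatment in \cite{INL21} is again built on parallel estimates and independent estimation errors.

The exchange argument removes this common part of the earlier proofs. We do not estimate the cross channels, introduce an estimation error, or use the orthogonality principle. The independent terms that we need are already present in the received pilot. We have not seen the exchange used for this purpose. The distribution that it produces is not new: it is implicit in \cite{JAMV}, and the description of an imperfect matched filter by one correlation coefficient goes back at least to Gans \cite{Gans71}. Our variance bound is a standard device for norms of random vectors \cite[Section~3.1]{Vershynin18}. Another way to avoid Stirling's formula is Wendel's inequality \cite{Wendel48}.

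The other theorem of Jose \emph{et al.} \cite[Theorem~5]{JAMV} is a multi-cell version of the transmit Wiener filter \cite{JUN05}. They derive it from a Lagrangian, an eigendecomposition and two stationarity equations. For one cell with a known channel, the Wiener filter is known to solve an unconstrained least-squares problem; see \cite[Section~II-B]{GTGMS21} and the reference given there. The underlying step, which absorbs the receiver gain into the transmitted signal, is used for example in \cite{JDCGS17}. We carry this step over to the multi-cell problem so that both theorems of \cite{JAMV} are covered. We claim no new idea for that part.

\subsection{Organization}
Sections~\ref{sec:model} and~\ref{sec:scheme} recall the setting of \cite{JAMV}. Section~\ref{sec:pilot} proves the main theorem. Section~\ref{sec:mmse}, which can be read independently of it, derives the precoder. Section~\ref{sec:conc} concludes.

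\subsection{Notation}
Matrices are bold and vectors are underlined. The symbol $\dagger$ is the conjugate transpose, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\eqd$ is equality in distribution. A vector or matrix is called \emph{standard} if its entries are independent, circularly-symmetric $\CN(0,1)$ variables. We write $\var\{g\}=\expec[|g-\expec[g]|^2]$ and $C(x)=\log_2(1+x)$.

\section{Multi-Cell TDD System Model}
\label{sec:model}

There are $L$ cells, each with an $M$-antenna base station and $K\le M$ single-antenna users. The channel between the users of cell $j$ and base station $l$ is $\mx{D}_{jl}^{1/2}\mx{H}_{jl}$. It is the same in both directions and is fixed over a coherence interval. The $K\times M$ fading matrices $\mx{H}_{jl}$ are standard, and $\mx{D}_{jl}=\diag\{[\beta_{jl1}\ \cdots\ \beta_{jlK}]\}$ holds known non-negative gains. Base stations transmit with power $p_f>0$ and users with power $p_r>0$. All noise is standard, and the fading matrices, noise terms and data vectors are mutually independent. We assume $\mx{D}_{ll}\ne\mx{0}$ for every $l$, since the precoders of \cite{JAMV} are undefined otherwise.

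\section{Communication Scheme}
\label{sec:scheme}

\subsection{Uplink Training}
User $k$ of cell $j$ sends the pilot $\sqrt{\tau}\,\vc{\psi}_{jk}$, where $\vc{\psi}_{jk}\in\mathbb{C}^{\tau}$ is a unit column vector. With $\mx{\Psi}_j=[\vc{\psi}_{j1}\ \cdots\ \vc{\psi}_{jK}]$ and noise $\mx{W}_l$, base station $l$ observes
\begin{equation}
\label{eq:Y}
\mx{Y}_l=\sqrt{p_r\tau}\sum_{i=1}^{L}\mx{\Psi}_i\mx{D}_{il}^{1/2}\mx{H}_{il}+\mx{W}_l .
\end{equation}
Each column of $\mx{Y}_l$ has covariance $\mx{\Sigma}_l=\mx{I}+p_r\tau\sum_{i}\mx{\Psi}_i\mx{D}_{il}\mx{\Psi}_i^{\dagger}$. The scheme uses the usual MMSE estimates \cite{KSH00},
\begin{equation}
\label{eq:est}
\hat{\mx{H}}_{jl}=\expec[\mx{H}_{jl}\mid\mx{Y}_l]
=\sqrt{p_r\tau}\,\mx{D}_{jl}^{1/2}\mx{\Psi}_j^{\dagger}\mx{\Sigma}_l^{-1}\mx{Y}_l .
\end{equation}

\subsection{Downlink Transmission}
From its estimates, base station $l$ forms an $M\times K$ precoder $\mx{A}_l$ with $\|\mx{A}_l\|=1$. It sends $\mx{A}_l\vc{q}_l$, where the data vector $\vc{q}_l$ has mean zero and covariance $\mx{I}_K$. With $\mx{F}_{jl}=\sqrt{p_f}\,\mx{D}_{jl}^{1/2}\mx{H}_{jl}$ and noise $\vc{z}_j$, the users of cell $j$ receive
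\[
\vc{x}_j=\sum_{l=1}^{L}\mx{F}_{jl}\mx{A}_l\vc{q}_l+\vc{z}_j .
\]

\subsection{Achievable Rates}
Let $g^{jk}_{li}$ be the $(k,i)$ entry of $\mx{F}_{jl}\mx{A}_l$. The rate studied in \cite{JAMV} is
\begin{equation}
\label{eq:rate}
R_{jk}=C\left(\frac{\big|\expec[g^{jk}_{jk}]\big|^2}
{1+\var\{g^{jk}_{jk}\}+\sum_{(l,i)\ne(j,k)}\expec\big[|g^{jk}_{li}|^2\big]}\right).
\end{equation}
This is the worst-case noise bound \cite{HH03} for a user who knows only its mean gain. The main theorem is an evaluation of (\ref{eq:rate}), so we take (\ref{eq:rate}) as the definition of $R_{jk}$.

\begin{remark}
The variance term is printed as $\var\{|g^{jk}_{jk}|\}$ in the arXiv version of \cite{JAMV}. The quantity that is needed and computed there is the variance of the complex gain, as in (\ref{eq:rate}).
\end{remark}

\section{Pilot Contamination Analysis}
\label{sec:pilot}

Let $K=1$ and let every user send the same pilot $\vc{\psi}$. We omit the user index and write the row vectors $\vc{h}_{jl}$ and $\hat{\vc{h}}_{jl}$ in place of $\mx{H}_{jl}$ and $\hat{\mx{H}}_{jl}$. Base station $l$ uses zero-forcing, which for one user is the beam $\vc{a}_l=\hat{\vc{h}}_{ll}^{\dagger}/\|\hat{\vc{h}}_{ll}\|$. Its gain at user $j$ is $g_{jl}=\sqrt{p_f\beta_{jl}}\,\vc{h}_{jl}\vc{a}_l$. Throughout, $\theta$ denotes the norm of a standard vector of length $M$.

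The following lemma is the exchange described in the introduction.

\begin{lemma}
\label{lem:swap}
Let $\vc{h}$ and $\vc{n}$ be independent standard row vectors of length $M$. Let $\vc{u}=\rho\vc{h}+\sigma\vc{n}$, where $\rho,\sigma\ge0$ and $\rho^2+\sigma^2=1$. Then
\[
\frac{\vc{h}\,\vc{u}^{\dagger}}{\|\vc{u}\|}\eqd\rho\theta+\sigma\xi,
\]
where $\xi$ is $\CN(0,1)$ and independent of $\theta$.
\end{lemma}

\begin{IEEEproof}
The pairs $(h_m,u_m)$ are independent and circularly-symmetric Gaussian, with covariance $\left[\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right]$. Exchanging the two coordinates preserves this matrix, so $(\vc{h},\vc{u})\eqd(\vc{u},\vc{h})$. Hence
\[
\frac{\vc{h}\,\vc{u}^{\dagger}}{\|\vc{u}\|}
\eqd\frac{\vc{u}\,\vc{h}^{\dagger}}{\|\vc{h}\|}
=\rho\|\vc{h}\|+\sigma\,\frac{\vc{n}\,\vc{h}^{\dagger}}{\|\vc{h}\|}.
\]
Given $\vc{h}$, the last fraction is the component of $\vc{n}$ along a fixed unit vector. It is thus $\CN(0,1)$ whatever the value of $\vc{h}$.
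\end{IEEEproof}

We can now prove the main theorem.

\begin{theorem}[Theorem 3 of \cite{JAMV}]
\label{thm:rate}
Let $\kappa_l=1+p_r\tau\sum_{i=1}^{L}\beta_{il}$, and define $\rho_{jl},\sigma_{jl}\ge0$ by
\[
\rho_{jl}^2=\frac{p_r\tau\beta_{jl}}{\kappa_l},\qquad
\sigma_{jl}^2=\frac{1+p_r\tau\sum_{i\ne j}\beta_{il}}{\kappa_l}=1-\rho_{jl}^2 .
\]
For every $M\ge1$, the rate (\ref{eq:rate}) of the user in cell $j$ equals
\begin{equation}
\label{eq:Rj}
R_j=C\left(\frac{p_f\beta_{jj}\rho_{jj}^2\expec^2[\theta]}
{1+p_f\beta_{jj}\rho_{jj}^2\var\{\theta\}
+\sum_{l\ne j}p_f\beta_{jl}\rho_{jl}^2\expec[\theta^2]
+\sum_{l=1}^{L}p_f\beta_{jl}\sigma_{jl}^2}\right),
\end{equation}
where $\expec[\theta]=\Gamma(M+\frac12)/\Gamma(M)$, $\expec[\theta^2]=M$ and $\var\{\theta\}=M-\expec^2[\theta]$. Moreover,
\begin{equation}
\label{eq:lim}
\lim_{M\to\infty}R_j=C\left(\frac{\beta_{jj}^2/\kappa_j}{\sum_{l\ne j}\beta_{jl}^2/\kappa_l}\right),
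\end{equation}
which is read as $+\infty$ if the sum vanishes.
\end{theorem}

\begin{IEEEproof}
Let $\vc{u}_l=\vc{\psi}^{\dagger}\mx{Y}_l/\sqrt{\kappa_l}$. Since $\mx{\Sigma}_l\vc{\psi}=\kappa_l\vc{\psi}$, the vector $\hat{\vc{h}}_{ll}$ in (\ref{eq:est}) is a positive multiple of $\vc{u}_l$, so $\vc{a}_l=\vc{u}_l^{\dagger}/\|\vc{u}_l\|$. For any $j$, the training equation (\ref{eq:Y}) reads
\[
\vc{u}_l=\rho_{jl}\vc{h}_{jl}+\sigma_{jl}\vc{n},
\]
where $\sigma_{jl}\vc{n}=\sum_{i\ne j}\rho_{il}\vc{h}_{il}+\vc{\psi}^{\dagger}\mx{W}_l/\sqrt{\kappa_l}$ collects the other users and the noise. Here $\vc{n}$ is standard and independent of $\vc{h}_{jl}$. By Lemma~\ref{lem:swap},
\[
g_{jl}\eqd\sqrt{p_f\beta_{jl}}\,(\rho_{jl}\theta+\sigma_{jl}\xi).
\]
This variable has mean $\sqrt{p_f\beta_{jl}}\,\rho_{jl}\expec[\theta]$ and second moment $p_f\beta_{jl}(\rho_{jl}^2\expec[\theta^2]+\sigma_{jl}^2)$. With these values, (\ref{eq:rate}) becomes (\ref{eq:Rj}).

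As a sum of $M$ independent unit-mean exponential variables, $\theta^2$ has mean $M$, variance $M$ and density $t^{M-1}e^{-t}/\Gamma(M)$. Integrating $\sqrt{t}$ against this density gives $\expec[\theta]$. Since $|\theta-\sqrt{M}|\le|\theta^2-M|/\sqrt{M}$, we also have
\[
\var\{\theta\}\le\expec\big[(\theta-\sqrt{M})^2\big]\le\frac{\var\{\theta^2\}}{M}=1 .
\]
The numerator in (\ref{eq:Rj}) is therefore $Mp_fp_r\tau\beta_{jj}^2/\kappa_j+O(1)$, and the denominator is $Mp_fp_r\tau\sum_{l\ne j}\beta_{jl}^2/\kappa_l+O(1)$. This gives (\ref{eq:lim}).
\end{IEEEproof}

\begin{remark}
Because the exchange does not need parallel estimates, it also applies to any $K$ and any pilots, including pilots that overlap only partially. Suppose that all direct gains are positive, and that base station $l$ serves its user $i$ with the matched beam $\vc{u}_{li}^{\dagger}/(\sqrt{K}\|\vc{u}_{li}\|)$, where
\[
\vc{u}_{li}=\frac{\vc{\psi}_{li}^{\dagger}\mx{\Sigma}_l^{-1}\mx{Y}_l}
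{(\vc{\psi}_{li}^{\dagger}\mx{\Sigma}_l^{-1}\vc{\psi}_{li})^{1/2}}
\]
is row $i$ of $\hat{\mx{H}}_{ll}$, scaled to be standard. By (\ref{eq:Y}), row $k$ of $\mx{H}_{jl}$ enters $\vc{u}_{li}$ with a coefficient of modulus
\[
\rho=\sqrt{p_r\tau\beta_{jlk}}\;
\frac{|\vc{\psi}_{li}^{\dagger}\mx{\Sigma}_l^{-1}\vc{\psi}_{jk}|}
{(\vc{\psi}_{li}^{\dagger}\mx{\Sigma}_l^{-1}\vc{\psi}_{li})^{1/2}} .
\]
Absorb the phase of this coefficient into the row, which remains standard. Lemma~\ref{lem:swap} shows that, up to a constant phase, $g^{jk}_{li}\eqd\sqrt{p_f\beta_{jlk}/K}\,(\rho\theta+\sqrt{1-\rho^2}\,\xi)$. This determines every term of (\ref{eq:rate}). For $K>1$, these matched beams differ from the zero-forcing beams.
\end{remark}

\section{Multi-Cell MMSE-Based Precoding}
\label{sec:mmse}

Now let $K$ and the pilots be arbitrary, and put $\hat{\mx{F}}_{jl}=\sqrt{p_f}\,\mx{D}_{jl}^{1/2}\hat{\mx{H}}_{jl}$. In \cite{JAMV}, base station $l$ chooses a precoder with $\|\mx{A}_l\|=1$ and a real receiver gain $\alpha$ to minimize
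\begin{equation}
\label{eq:J}
J(\mx{A}_l,\alpha)=\expec\bigg[\big\|\alpha(\mx{F}_{ll}\mx{A}_l\vc{q}_l+\vc{z}_l)-\vc{q}_l\big\|^2
+\sum_{j\ne l}\big\|\alpha\gamma\mx{F}_{jl}\mx{A}_l\vc{q}_l\big\|^2\;\bigg|\;\mx{Y}_l\bigg].
\end{equation}
The real parameter $\gamma$ sets the cost of leakage into other cells. The conditioning holds the estimates fixed, while the estimation errors, the noise and the data are averaged.

We first find the conditional second moment of the channel. The lemma below is equivalent to \cite[Lemma~4]{JAMV}. Its proof is the textbook calculation of a Gaussian posterior in information form (see, e.g., \cite{KSH00}).

\begin{lemma}
\label{lem:second}
Let $\mx{S}_{jl}=\sqrt{p_r\tau}\,\mx{\Psi}_j\mx{D}_{jl}^{1/2}$, $\mx{\Lambda}_{jl}=(\mx{I}+\sum_{i\ne j}\mx{S}_{il}\mx{S}_{il}^{\dagger})^{-1}$ and
\[
\delta_{jl}=p_f\tr\big\{\mx{D}_{jl}(\mx{I}_K+\mx{S}_{jl}^{\dagger}\mx{\Lambda}_{jl}\mx{S}_{jl})^{-1}\big\}.
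\]
Then $\expec[\mx{F}_{jl}^{\dagger}\mx{F}_{jl}\mid\mx{Y}_l]=\hat{\mx{F}}_{jl}^{\dagger}\hat{\mx{F}}_{jl}+\delta_{jl}\mx{I}_M$.
\end{lemma}

\begin{IEEEproof}
Let $\vc{h}$ and $\vc{y}$ be the columns of $\mx{H}_{jl}$ and $\mx{Y}_l$ at one antenna. These pairs are independent across antennas. By (\ref{eq:Y}), $\vc{y}-\mx{S}_{jl}\vc{h}$ is $\CN(\vc{0},\mx{\Lambda}_{jl}^{-1})$ and independent of $\vc{h}$. The density of $\vc{h}$ given $\vc{y}$ is thus proportional to
\[
\exp\big(-\vc{h}^{\dagger}\vc{h}-(\vc{y}-\mx{S}_{jl}\vc{h})^{\dagger}\mx{\Lambda}_{jl}(\vc{y}-\mx{S}_{jl}\vc{h})\big),
\]
which is Gaussian with covariance $(\mx{I}_K+\mx{S}_{jl}^{\dagger}\mx{\Lambda}_{jl}\mx{S}_{jl})^{-1}$. Given $\mx{Y}_l$, the columns of $\mx{F}_{jl}-\hat{\mx{F}}_{jl}$ are therefore independent, with mean zero and mean squared norm $\delta_{jl}$. The claim follows.
\end{IEEEproof}

The optimal precoder now comes from completing one square.

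\begin{theorem}[Theorem 5 of \cite{JAMV}]
\label{thm:mmse}
Let $\eta=\delta_{ll}+\gamma^2\sum_{j\ne l}\delta_{jl}+K$, and put
\[
\mx{Q}=\hat{\mx{F}}_{ll}^{\dagger}\hat{\mx{F}}_{ll}
+\gamma^2\sum_{j\ne l}\hat{\mx{F}}_{jl}^{\dagger}\hat{\mx{F}}_{jl}+\eta\mx{I}_M,
\qquad
\mx{B}=\mx{Q}^{-1}\hat{\mx{F}}_{ll}^{\dagger}.
\]
Whenever $\hat{\mx{F}}_{ll}\ne\mx{0}$, which holds almost surely, the global minimum of (\ref{eq:J}) subject to $\|\mx{A}_l\|=1$ is attained at
\[
\mx{A}_l^{opt}=\mx{B}/\alpha^{opt},\qquad \alpha^{opt}=\|\mx{B}\|.
\]
The only other minimizer is $(-\mx{A}_l^{opt},-\alpha^{opt})$.
\end{theorem}

\begin{IEEEproof}
Put $\mx{X}=\alpha\mx{A}_l$. Under the constraint, the noise contributes $K\alpha^2=K\|\mx{X}\|^2$ to (\ref{eq:J}). Expanding the remaining terms with Lemma~\ref{lem:second} gives
\begin{align*}
J(\mx{A}_l,\alpha)
&=\tr\{\mx{X}^{\dagger}\mx{Q}\mx{X}\}-2\operatorname{Re}\tr\{\hat{\mx{F}}_{ll}\mx{X}\}+K\\
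&=\big\|\mx{Q}^{1/2}(\mx{X}-\mx{B})\big\|^2+K-\tr\{\hat{\mx{F}}_{ll}\mx{B}\}.
\end{align*}
Only the squared norm depends on $(\mx{A}_l,\alpha)$. As $\mx{Q}$ is positive definite, this norm vanishes exactly when $\alpha\mx{A}_l=\mx{B}$. Since $\mx{B}\ne\mx{0}$, the solutions with $\|\mx{A}_l\|=1$ are the two stated pairs.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We have proved the pilot contamination theorem of \cite{JAMV}, both the exact rate and its limit, by exchanging a channel with the normalized received pilot. The exchange also explains the formula. A user who supplies a fraction $\rho^2$ of the pilot power at a base station sees a normalized downlink gain distributed as $\rho\theta+\sqrt{1-\rho^2}\,\xi$, whether or not that base station serves the user. Since $\theta$ stays within mean-square distance one of $\sqrt{M}$, signal and interference grow at the same pace, and the rate saturates.

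\begin{thebibliography}{13}

\bibitem{JAMV}
J.~Jose, A.~Ashikhmin, T.~L. Marzetta, and S.~Vishwanath, ``Pilot contamination and precoding in multi-cell TDD systems,'' arXiv:0901.1703; also \emph{IEEE Trans. Wireless Commun.}, vol.~10, no.~8, 2011. Statement numbers refer to the arXiv version.

\bibitem{Marzetta10}
T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, 2010.

\bibitem{MLYN16}
T.~L. Marzetta, E.~G. Larsson, H.~Yang, and H.~Q. Ngo, \emph{Fundamentals of Massive MIMO}. Cambridge University Press, 2016.

\bibitem{NAYLM17}
H.~Q. Ngo, A.~Ashikhmin, H.~Yang, E.~G. Larsson, and T.~L. Marzetta, ``Cell-free massive MIMO versus small cells,'' arXiv:1602.08232, 2016.

\bibitem{INL21}
G.~Interdonato, H.~Q. Ngo, and E.~G. Larsson, ``Enhanced normalized conjugate beamforming for cell-free massive MIMO,'' arXiv:2101.10363, 2021.

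\bibitem{Gans71}
M.~J. Gans, ``The effect of Gaussian error in maximal ratio combiners,'' \emph{IEEE Trans. Commun. Technol.}, vol.~19, no.~4, 1971.

\bibitem{Vershynin18}
R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Wendel48}
J.~G. Wendel, ``Note on the gamma function,'' \emph{Amer. Math. Monthly}, vol.~55, no.~9, 1948.

\bibitem{JUN05}
M.~Joham, W.~Utschick, and J.~A. Nossek, ``Linear transmit processing in MIMO communications systems,'' \emph{IEEE Trans. Signal Process.}, vol.~53, no.~8, 2005.

\bibitem{GTGMS21}
E.~G\"on\"ulta\c{s}, S.~Taner, A.~Gallyas-Sanhueza, S.~H. Mirfarshbafan, and C.~Studer, ``Hardware-aware beamspace precoding for all-digital mmWave massive MU-MIMO,'' arXiv:2108.06229, 2021.

\bibitem{JDCGS17}
S.~Jacobsson, G.~Durisi, M.~Coldrey, T.~Goldstein, and C.~Studer, ``Quantized precoding for massive MU-MIMO,'' arXiv:1610.07564, 2016.

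\bibitem{KSH00}
T.~Kailath, A.~H. Sayed, and B.~Hassibi, \emph{Linear Estimation}. Prentice Hall, 2000.

\bibitem{HH03}
B.~Hassibi and B.~M. Hochwald, ``How much training is needed in multiple-antenna wireless links?'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~4, 2003.

\end{thebibliography}
\end{document}
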